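\documentclass[11pt,reqno]{amsproc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,booktabs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bX}{\mathbf X}
\newcommand{\bY}{\mathbf Y}
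\newcommand{\bw}{\mathbf w}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}

\title[Identifiability and Uniform Estimation for Path-Dependent SDEs]
{Path-Dependent SDEs: Identifiability and Uniform Estimation from Finitely Many Signature Levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The coefficients of a linear signature SDE of order $q$ are linear functionals of the first $q$ levels of the signature of its solution. Semnani, Guan, Robeva and Lee proved that the Expected Signature Matching Method has a solution near the true parameter, provided that a Jacobian is invertible and only samples with small driving noise are used. For Brownian noise we remove both conditions and make the conclusion global. We show that the expected signature up to level $4q+1$, taken at a possibly unknown stopping time, determines the law of the solution, and that level $4q$ does not. We then give an estimator, computed from the empirical expected signature without Picard iteration, which recovers the It\^o drift and the diffusion matrix from $N$ trajectories with mean squared error $O(1/N)$. This bound is uniform over compact parameter sets, degenerate and non-identifiable parameters included. For a general rough driving signal, we prove that the original method is globally consistent once enough words are matched, again with no condition on a Jacobian.
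\end{abstract}

\maketitle

\section{Introduction}

Systems with memory are often modeled by stochastic differential equations (SDEs) whose coefficients depend on the past of the solution. The \emph{signature} $\bY_t$ of a time-augmented path $Y$, that is, the family of its iterated integrals over $[0,t]$, provides coordinates for this past. \emph{Linear signature SDEs}, introduced by Cuchiero, Svaluto-Ferro and Teichmann~\cite{CST}, take the form
\begin{equation}\label{eq:intro}
 dY_t=A_\theta(\bY_t)\,dt+B_\theta(\bY_t)\circ dW_t,
\end{equation}
where $W$ is an $n$-dimensional Brownian motion and $A_\theta$, $B_\theta$ are linear maps with coefficients $\theta$. We say that the equation has \emph{order} $q$ if only the first $q$ levels of the signature appear. Every SDE with polynomial coefficients is of this type.

Semnani, Guan, Robeva and Lee~\cite{SGRL} estimate $\theta$ from $N$ independent trajectories by the \emph{Expected Signature Matching Method} (ESMM), which originates with Papavasiliou and Ladroue~\cite{PL}. Let $E_\xi$ be the event that the rough path norm of the noise is less than a small constant $\xi$. They choose finitely many coordinates $P(\theta)$ of $\E[\bY_T\chi_{E_\xi}]$, approximate $P$ by a polynomial map $P_r$ using $r$ Picard iterations, and equate $P_r(\theta)$ with the sample average. Their main theorem~\cite[Theorems 1.2 and 5.11]{SGRL} assumes that $P$ has an invertible Jacobian at the true parameter $\theta_0$. It concludes that, almost surely, the system has a solution near $\theta_0$ when $r$ and $N$ are large.

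This leaves several questions open. The theorem does not say which coordinates to match, and the Jacobian can be singular for every choice, since distinct parameters may give the same solution~\cite[Section 7]{SGRL}. It says nothing about the other solutions of the system, and the experiments in~\cite{SGRL} use $\theta_0$ to choose among them. Finally, $E_\xi$ can be a very rare event, and it is defined through the noise, which is not observed. Our two main results answer these questions for~\eqref{eq:intro}. Because solutions can explode, we observe each trajectory up to a stopping time $\tau\le T$, such as the exit time of its truncated signature from a box. The horizon $T$ is arbitrary.\medskip

\textbf{Identifiability from Finitely Many Levels.}
Under suitable conditions, the full expected signature determines the law of a random path~\cite{CL,CO}. For linear signature SDEs we find the exact number of levels required; see Theorems~\ref{thm:stability} and~\ref{thm:sharp}.

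\begin{theorem}[Informal]\label{thm:intro1}
The expected signature at time $\tau$, up to level $4q+1$, determines the law of a linear signature SDE of order $q$ until its explosion time, even if the rule defining $\tau$ is unknown. For every $q\ge1$ and $n\ge2$, this fails with $4q$ in place of $4q+1$.
\end{theorem}

The first assertion comes with a Lipschitz estimate. Hence, when all words of length at most $4q+1$ are matched over a compact parameter set, \emph{every} exact or least squares solution is consistent (Corollary~\ref{cor:esmm}). We also describe the parameters with a given law by quadratic equations (Proposition~\ref{prop:law}).\medskip

\textbf{Uniformly Consistent Estimation.}
The proof of Theorem~\ref{thm:intro1} yields a version of the ESMM that needs no Picard iteration. It solves one linear system and minimizes one quartic polynomial. Let $b_\theta$ and $a_\theta=B_\theta B_\theta^\top$ be the It\^o drift and the diffusion matrix. Our main result is Theorem~\ref{thm:main}.

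\begin{theorem}[Informal]\label{thm:intro2}
Let $\cK$ be any compact set of parameters. There is an estimator $\wh\theta_N$, depending only on the empirical expected signature up to level $4q+1$, such that
\[
 \sup_{\theta_0\in\cK}\E_{\theta_0}\Big[\|b_{\wh\theta_N}-b_{\theta_0}\|^2+\|a_{\wh\theta_N}-a_{\theta_0}\|^2\Big]\le \frac CN
 \qquad\text{for all }N\ge1,
\]
where $\|\cdot\|$ is the $L^2$ norm along the true solution on $[0,\tau]$. Almost surely, $\wh\theta_N$ converges to the set of parameters that give the true law.
\end{theorem}

No ellipticity, identifiability or smallness is assumed, and the order $1/N$ is optimal. The rate concerns $(b_\theta,a_\theta)$, which is what the law determines. When $n=1$, the parameter itself also converges to the identified set at rate $N^{-1/2}$, for every $\theta_0$ (Proposition~\ref{prop:scalar}).

Our starting point is Dynkin's formula for signature coordinates. It is used in~\cite{CST}, and with jumps in~\cite{CPS}, to compute the expected signature from the coefficients. Reading such identities as equations for the coefficients is a classical idea, found in generator moment conditions~\cite{HS}, martingale estimating functions~\cite{BS} and Galerkin regression for generators~\cite{Klus}. Instruments built from signatures of past paths appear in~\cite{PMK}.

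Two difficulties are specific to our problem. First, quadratic variation is not a coordinate of the Stratonovich signature, so an error in the diffusion could be offset by an error in the drift. We separate the two with test functionals of finite variation. Second, signature coordinates can be linearly dependent along the solution, in a way that changes with $\theta$. Linear independence under uniform ellipticity is studied by Bourdon, Jourdain and Andr\`es~\cite{BJA}. To treat all parameters at once, we adapt the ascending chain argument of Novikov and Yakovenko~\cite{NY} from polynomial ODEs to SDEs.\medskip

Section~\ref{sec:prelim} fixes the setting, Section~\ref{sec:relations} studies linear relations along solutions, and Section~\ref{sec:esmm} proves the results on estimation. The theorem of~\cite{SGRL} allows general rough driving signals. In Section~\ref{sec:rough} we remove its Jacobian hypothesis in that generality, with a level that necessarily depends on the noise. Section~\ref{sec:sharp} shows that level $4q$ is insufficient. Appendix~\ref{app:notation} lists the notation, and Appendix~\ref{app:proofs} contains the proofs of the lemmas and propositions.

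\section{Preliminaries}\label{sec:prelim}

We fix integers $m,n,q\ge1$ and a horizon $T>0$. All constants may depend on these four numbers. We write $[m]=\{1,\dots,m\}$ and $[m]_0=\{0,\dots,m\}$.

\subsection{Signature Functionals}
Let $\cA$ be the real vector space whose basis is the set of words in $[m]_0$, and let $\cA_k$ be the span of the words of length at most $k$. Products in $\cA$ are always \emph{shuffle products}, and the unit $1$ is the empty word. This algebra is commutative and graded by length. It has no zero divisors, since it is a polynomial ring~\cite{Radford}.

The linear map $\cI_i$ appends the letter $i$ to a word. The linear map $\partial_i$ deletes a final letter $i$ and annihilates the words that do not end in $i$. Each $\partial_i$ is a derivation of $\cA$, and $\partial_k\cI_i=\delta_{ik}\operatorname{Id}$. We put $\mathsf t=\cI_01$.

Let $Y=(Y^0,\dots,Y^m)$ be a continuous semimartingale with $Y_0=0$ and $Y^0_t=t$, and let $\bY$ be its Stratonovich signature. For $\ell\in\cA$ we write $\ell(t)=\langle\ell,\bY_t\rangle$. Thus $\ell(0)$ is the coefficient of the empty word, and
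\[
 (\ell\ell')(t)=\ell(t)\ell'(t),\qquad
 (\cI_i\ell)(t)=\int_0^t\ell(s)\circ dY^i_s,\qquad
 \ell=\ell(0)+\sum_{i=0}^m\cI_i\partial_i\ell .
\]

\subsection{Linear Signature SDEs}
Let $W$ be an $n$-dimensional Brownian motion in a filtration satisfying the usual conditions, and put $X_t=(t,W_t)$. The parameter space $\Theta$ consists of the arrays $\theta=(\theta_{ij})_{i\in[m],j\in[n]_0}$ with entries in $\cA_q$. With the convention $\theta_{00}=1$ and $\theta_{0j}=0$ for $j\ge1$, equation~\eqref{eq:intro} reads
\[
 dY^i_t=\sum_{j=0}^n\theta_{ij}(t)\circ dX^j_t,\qquad i\in[m]_0.
\]
In terms of the derivations $V_j=\sum_{i=0}^m\theta_{ij}\partial_i$, every $\ell\in\cA$ satisfies
\begin{equation}\label{eq:lift}
 d\ell(t)=\sum_{j=0}^n(V_j\ell)(t)\circ dX^j_t .
\end{equation}
For $k\ge q$, the equations~\eqref{eq:lift} for the words of length at most $k$ form an SDE with polynomial coefficients for the truncated signature $\bY^{\le k}$. We call it the \emph{lifted equation}. It has a unique strong solution up to the explosion time $\zeta>0$ of $\bY^{\le q}$. We write $[\theta_0]$ for the set of $\theta\in\Theta$ under which $(\bY^{\le q}_t)_{t<\zeta}$ has the same law as under $\theta_0$.

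The It\^o form of the equation is $dY^i_t=b^i_\theta(t)\,dt+dM^i_t$, where $M$ is a local martingale, $d[M^i,M^k]_t=a^{ik}_\theta(t)\,dt$, and
\[
 b^i_\theta=\theta_{i0}+\frac12\sum_{j=1}^nV_j\theta_{ij}\in\cA_{2q-1},\qquad
 a^{ik}_\theta=\sum_{j=1}^n\theta_{ij}\theta_{kj}\in\cA_{2q}\qquad(i,k\in[m]).
\]
The \emph{characteristics} $c_\theta=(b_\theta,a_\theta)$ are a quadratic function of $\theta$ with values in $\cC=\cA_{2q-1}^m\times\cA_{2q}^{m\times m}$. For $c=(b,a)\in\cC$, $f\in\cA$ and $i\in[m]$, define the bilinear expression
\[
 \Lambda_i(c,f)=fb^i+\frac12\sum_{k=1}^ma^{ik}\partial_kf .
\]
Converting the Stratonovich integral to an It\^o integral gives
\begin{equation}\label{eq:ito}
 (\cI_if)(t)=\int_0^t\Lambda_i(c_\theta,f)(s)\,ds+\int_0^tf(s)\,dM^i_s .
\end{equation}

\subsection{Observation Times}
The equation $dY=(1+Y^2)\circ dW$ has order $2$, and its solution $\tan W$ explodes before time $T$ with positive probability. Some localization is therefore needed in general.

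\begin{definition}
A stopping time $\tau$ is \emph{admissible} for $\theta$ if $0<\tau\le T$ and $\tau<\zeta$ almost surely, and $\sup_{t\le\tau}|\bY^{\le q}_t|$ has moments of all orders. It is \emph{$(R,\delta)$-regular} if, in addition, $\E\tau\ge\delta$ and $|w(t)|\le R$ for all $t\le\tau$ and all words $w$ of length at most $2q$.
\end{definition}

\begin{example}\label{ex:exit}
For $R>1$, the time $\tau_R=T\wedge\inf\{t:\max_{|w|\le2q}|w(t)|\ge R\}$ is a function of the observed path and is admissible for every $\theta$. If $\theta$ ranges over a compact set, then $\tau_R$ is $(R,\delta)$-regular with a common $\delta>0$. Indeed, the It\^o coefficients of these words are uniformly bounded before $\tau_R$, so Chebyshev's inequality gives $\PP(\tau_R<T)\le C\,\E\tau_R$. Also $\PP(\tau_R=T)\le\E\tau_R/T$, and we add the two bounds. If the solution does not explode and has the required moments, then $\tau=T$ is admissible as well.
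\end{example}

Let $\tau$ be admissible. The entries of $c_\theta$ are polynomials in words of length at most $q$. Hence \eqref{eq:ito}, the Burkholder--Davis--Gundy (BDG) inequality and induction on length show that $\sup_{t\le\tau}|\ell(t)|$ has all moments for every $\ell\in\cA$. The \emph{expected signature} is the linear form
\[
 S_{\theta,\tau}(\ell)=\E[\ell(\tau)],\qquad\ell\in\cA .
\]
For a linear form $S$, we let $|S|_k$ be the Euclidean norm of $(S(w))_{|w|\le k}$. Given the true parameter $\theta_0$ and an admissible time $\tau$, we use the seminorm and the loss
\[
 \|\ell\|^2=\E\int_0^\tau\ell(t)^2\,dt=S_{\theta_0,\tau}\big(\cI_0(\ell^2)\big),\qquad
 D(\theta)=\|c_\theta-c_{\theta_0}\|.
\]
Here the squared seminorm of an element of $\cC$ is the sum of those of its entries.

\section{Linear Relations along Solutions}\label{sec:relations}

A nonzero functional can vanish along the solution for one parameter and not for nearby ones. The Gram matrix of the words is then arbitrarily ill-conditioned. The next result expands all functionals in a larger family of processes that is well-conditioned for every parameter. For a word $J=(j_1,\dots,j_k)$ in $[n]_0$, put $V_J=V_{j_1}\cdots V_{j_k}$.

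\begin{proposition}\label{prop:frame}
There is an integer $\nu=\nu(m,n,q)$ with the following properties. Let $e$ be the number of words of length at most $\nu$ in $[n]_0$, and define
\[
 z_\theta:\cA_{2q}\to\R^e,\qquad z_\theta(\ell)=\big((V_J\ell)(0)\big)_{|J|\le\nu}.
\]
For each $\theta\in\Theta$ there is an $\R^e$-valued It\^o process $\varphi$ on $[0,\zeta)$ such that:
\begin{enumerate}
\item Almost surely, $\ell(t)=\varphi_t\cdot z_\theta(\ell)$ for all $\ell\in\cA_{2q}$ and $t<\zeta$.
\item Almost surely, for every $\varepsilon\in(0,\zeta)$, the components of $\varphi$ are linearly independent functions on $[0,\varepsilon]$.
\item Let $\cK\subset\Theta$ be compact, let $\theta\in\cK$, and let $\tau$ be $(R,\delta)$-regular. The suprema over $[0,\tau]$ of $|\varphi|$ and of the norms of its It\^o coefficients have moments of each order bounded in terms of $\cK$ and $R$. Moreover, there is $\lambda=\lambda(\cK,R,\delta)>0$ such that
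\[
 \E\int_0^\tau\Big(\int_0^t\varphi_s\cdot x\,ds\Big)^2dt\ge\lambda|x|^2\qquad\text{for all }x\in\R^e.
\]
\end{enumerate}
\end{proposition}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

We call $\cN_\theta=\ker z_\theta$ the space of \emph{relations} at $\theta$. By parts (1) and (2), a functional in $\cA_{2q}$ that vanishes on an initial interval belongs to $\cN_\theta$, and then it vanishes until explosion. In particular, $\cN_{\theta_0}$ is the kernel of $\|\cdot\|$ on $\cA_{2q}$ for every admissible $\tau$.

\begin{proposition}\label{prop:law}
We have $\theta\in[\theta_0]$ if and only if every entry of $c_\theta-c_{\theta_0}$ lies in $\cN_{\theta_0}$, that is, if and only if $D(\theta)=0$. Thus $[\theta_0]$ is defined by finitely many equations of degree at most two.
\end{proposition}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

For instance, the drifts of the two equations in~\cite[Example 7.2]{SGRL} differ by a relation, and their diffusion coefficients agree. Their laws therefore coincide with no restriction on the size of the noise.

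\section{Expected Signature Matching at Level \texorpdfstring{$4q+1$}{4q+1}}\label{sec:esmm}

\subsection{Exact Matching Equations}
For $u\in\cA_{2q-1}$, put $Hu=(T-\mathsf t)\,\cI_0u$. Let $\cH\subset\cA_{2q+1}$ be the span of these functionals and of the $\cI_kv$ with $k\in[m]$ and $v\in\cA_{2q}$. Since $\partial_kHu=0$ for $k\ge1$,
\begin{equation}\label{eq:triangular}
 \Lambda_i(c,Hu)=(Hu)\,b^i,\qquad \Lambda_i(c,\cI_kv)=(\cI_kv)\,b^i+\tfrac12va^{ik}.
\end{equation}
Both expressions lie in $\cA_{4q}$, and the first does not involve the diffusion matrix.

\begin{definition}
Let $S$ be a linear form on $\cA_{4q+1}$. The \emph{matching equations} for $S$ are the following linear equations in the unknown $c\in\cC$:
\begin{equation}\label{eq:matching}
 S(\cI_if)=S\big(\cI_0\Lambda_i(c,f)\big)\qquad\text{for all }i\in[m]\text{ and }f\in\cH .
\end{equation}
\end{definition}

Taking expectations in~\eqref{eq:ito} shows that $c_\theta$ solves the matching equations for $S_{\theta,\tau}$, whatever the admissible time $\tau$. To study the other solutions we introduce coordinates. Suppose that $\ell(t)=\varphi_t\cdot z(\ell)$ on $[0,\tau]$ for an It\^o process $\varphi$ and a linear map $z$ on $\cA_{2q}$. Put
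\[
 h_t=(T-t)\int_0^t\varphi_s\,ds,\qquad g^k_t=\int_0^t\varphi_s\circ dY^k_s,
\]
so that $(Hu)(t)=h_t\cdot z(u)$ and $(\cI_kv)(t)=g^k_t\cdot z(v)$. Define the random matrices and vectors
\begin{equation}\label{eq:G}
\begin{gathered}
 G=\int_0^\tau\varphi_t\varphi_t^\top dt,\qquad
 G'=\int_0^\tau h_t\varphi_t^\top dt,\qquad
 Q^k=\int_0^\tau g^k_t\varphi_t^\top dt,\\
 \psi^i=\int_0^\tau h_t\,dM^i_t,\qquad
 \psi^{ik}=\int_0^\tau g^k_t\,dM^i_t .
\end{gathered}
\end{equation}
Let $\gamma=(\beta,\alpha)\in\cC$, $x^i=z(\beta^i)$ and $y^{ik}=z(\alpha^{ik})$. By~\eqref{eq:triangular},
\begin{equation}\label{eq:coord}
\begin{aligned}
 \int_0^\tau\Lambda_i(\gamma,Hu)(t)\,dt&=z(u)^\top G'x^i,\\
 \int_0^\tau\Lambda_i(\gamma,\cI_kv)(t)\,dt&=z(v)^\top\big(Q^kx^i+\tfrac12Gy^{ik}\big).
\end{aligned}
\end{equation}
Also $\|\ell\|^2=z(\ell)^\top\E[G]z(\ell)$. The matrix $G'$ is not symmetric, but the factor $T-t$ makes its quadratic form nonnegative. Indeed, integration by parts gives
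\begin{equation}\label{eq:parts}
 x^\top G'x=\frac{T-\tau}2\Big(\int_0^\tau\varphi_s\cdot x\,ds\Big)^2+\frac12\int_0^\tau\Big(\int_0^t\varphi_s\cdot x\,ds\Big)^2dt .
\end{equation}

\begin{lemma}\label{lem:coercive}
Let $\tau$ be admissible for $\theta_0$. One can choose $(\varphi,z)$ with $\ker z=\cN_{\theta_0}$, and constants $\lambda,C>0$, such that:
\begin{enumerate}
\item The quantities~\eqref{eq:G} have second moments at most $C$, and $\psi^i$, $\psi^{ik}$ are centered.
\item The quadratic forms of $G$ and $G'$ are almost surely positive definite, and
\[
 x^\top\E[G]x\ge\lambda|x|^2,\qquad x^\top\E[G']x\ge\lambda|x|^2\qquad\text{for all }x.
\]
\end{enumerate}
If $\theta_0$ lies in a compact set $\cK$ and $\tau$ is $(R,\delta)$-regular, then $\lambda$ and $C$ can be taken to depend only on $\cK$, $R$ and $\delta$.
\end{lemma}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

We can now prove the first half of Theorem~\ref{thm:intro1}.

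\begin{theorem}\label{thm:stability}
Let $\theta_0\in\Theta$, and let $\tau$ be admissible for $\theta_0$. There is a constant $C$ such that, for every $\theta\in\Theta$ and every $\tau'$ admissible for $\theta$,
\[
 D(\theta)\le C\,(1+|\theta|^2)\,\big|S_{\theta,\tau'}-S_{\theta_0,\tau}\big|_{4q+1}.
\]
In particular, if the two expected signatures agree up to level $4q+1$, then $\theta\in[\theta_0]$.
\end{theorem}
\begin{proof}
Write $S=S_{\theta_0,\tau}$, $S'=S_{\theta,\tau'}$, $\gamma=(\beta,\alpha)=c_\theta-c_{\theta_0}$ and $\varepsilon=(1+|\theta|^2)|S-S'|_{4q+1}$. Since $c_{\theta_0}$ solves~\eqref{eq:matching} for $S$ and $c_\theta$ solves it for $S'$,
\[
 S\big(\cI_0\Lambda_i(\gamma,f)\big)=(S-S')\big(\cI_0\Lambda_i(c_\theta,f)-\cI_if\big),\qquad f\in\cH .
\]
The right side is at most $C\varepsilon|f|$ in absolute value, where $|f|$ is the Euclidean norm of the coefficients of $f$.

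Take $(\varphi,z)$ from Lemma~\ref{lem:coercive}, and put $x^i=z(\beta^i)$ and $y^{ik}=z(\alpha^{ik})$. A fixed right inverse of $z:\cA_{2q-1}\to z(\cA_{2q-1})$ provides $u\in\cA_{2q-1}$ with $z(u)=x^i$ and $|u|\le C|x^i|$. With $f=Hu$, formula~\eqref{eq:coord} gives
\[
 \lambda|x^i|^2\le(x^i)^\top\E[G']x^i\le C\varepsilon|x^i|,
\]
so $|x^i|\le C\varepsilon$. In the same way, choose $v\in\cA_{2q}$ with $z(v)=y^{ik}$ and $|v|\le C|y^{ik}|$. With $f=\cI_kv$ we obtain
\[
 \tfrac12\lambda|y^{ik}|^2\le C\varepsilon|y^{ik}|+|\E Q^k|\,|x^i|\,|y^{ik}|,
\]
so $|y^{ik}|\le C\varepsilon$. Hence $D(\theta)\le C\varepsilon$. The last assertion follows from Proposition~\ref{prop:law}.
\end{proof}

Global consistency follows for any method of approximating the theoretical expected signature.

\begin{cor}\label{cor:esmm}
Let $\cK\subset\Theta$ be compact and $\theta_0\in\cK$. Suppose that each $\theta\in\cK$ has an admissible time $\tau_\theta$, and put $P(\theta)=S_{\theta,\tau_\theta}$ and $\tau=\tau_{\theta_0}$. There is a constant $C$ with the following property. If $\sup_{\cK}|P_r-P|_{4q+1}\le\varepsilon_r$, if $\wh S$ is any linear form, and if $\wh\theta$ minimizes $|P_r(\theta)-\wh S|_{4q+1}$ over $\cK$, then
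\[
 D(\wh\theta)\le C\big(\varepsilon_r+|\wh S-P(\theta_0)|_{4q+1}\big).
\]
\end{cor}
\begin{proof}
Since $|P_r(\wh\theta)-\wh S|\le|P_r(\theta_0)-\wh S|$, the triangle inequality gives
\begin{equation}\label{eq:triangle}
 |P(\wh\theta)-P(\theta_0)|\le2\varepsilon_r+2|\wh S-P(\theta_0)|.
\end{equation}
Now apply Theorem~\ref{thm:stability}.
\end{proof}

\begin{remark}
The corollary covers the Picard polynomials of~\cite{SGRL} when samples with large noise are stopped instead of discarded. Regard the model as one of order $4q+1$, and choose $\xi$ so small that~\cite[Proposition 4.1]{SGRL} applies throughout $\cK$. Let $\tau$ be the first time at which the rough path norm of the noise reaches $\xi/2$, capped at $T$. That proposition and~\cite[Theorem 5.4]{SGRL} hold pathwise on $[0,\tau]$. They show that $\tau$ is admissible on $\cK$, that the expected $r$th Picard iterate at $\tau$ is a polynomial $P_r(\theta)$, and that $\varepsilon_r=O(\rho^{-r})$ for their constant $\rho>1$.
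\end{remark}

\subsection{Empirical Estimator}
The matching equations also allow us to dispense with $P_r$. Suppose that we observe $N$ independent copies of $(\tau,Y|_{[0,\tau]})$ under $\theta_0$. A hat on a random quantity denotes its average over the sample. Thus $\wh S_N(\ell)$ is the average of $\ell(\tau)$, and we put $\|\ell\|_N^2=\wh S_N(\cI_0(\ell^2))$.

\begin{definition}\label{def:estimator}
Let $\cK\subset\Theta$ be compact. Let $\wh c_N\in\cC$ be a solution of the matching equations~\eqref{eq:matching} for $\wh S_N$, and let $\wh\theta_N$ be a minimizer over $\cK$ of the quartic polynomial
\[
 \theta\longmapsto\|c_\theta-\wh c_N\|_N^2 .
\]
Both are chosen measurably and are otherwise arbitrary.
\end{definition}

Only the restriction of $\wh S_N$ to $\cA_{4q+1}$ is used, and the stopping rule need not be known. Known components of the parameter are encoded in the choice of $\cK$.

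Almost surely, $\wh c_N$ exists for every $N\ge1$ and is unique modulo $\cN_{\theta_0}$. To see this, note that the two sides of~\eqref{eq:matching} depend on $u$ and $v$ only through $z(u)$ and $z(v)$. By~\eqref{eq:coord}, the equations with $f=Hu$ form a square system for $z(b^i)$ on the space $z(\cA_{2q-1})$, with bilinear form $\wh G'$. The remaining equations then form a square system for $z(a^{ik})$ on $z(\cA_{2q})$, with bilinear form $\frac12\wh G$. Both forms are positive definite by Lemma~\ref{lem:coercive}.

\subsection{Consistency}

\begin{theorem}\label{thm:main}
Let $\cK\subset\Theta$ be compact.
\begin{enumerate}
\item Let $\theta_0\in\cK$ and let $\tau$ be admissible for $\theta_0$. Almost surely,
\[
 D(\wh\theta_N)=O\Big(\sqrt{\frac{\log\log N}N}\Big)\qquad\text{and}\qquad
 \dist\big(\wh\theta_N,[\theta_0]\cap\cK\big)\to0 .
\]
Moreover $D(\wh\theta_N)=O_{\PP}(N^{-1/2})$, and $\sqrt N(\wh c_N-c_{\theta_0})$, with entries taken modulo $\cN_{\theta_0}$, converges in law to a centered Gaussian vector.
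\item For all $R,\delta>0$ there is a constant $C=C(\cK,R,\delta)$ such that
\[
 \E\big[D(\wh\theta_N)^2\big]\le\frac CN
\]
for every $N\ge1$, every $\theta_0\in\cK$ and every $(R,\delta)$-regular time $\tau$.
\end{enumerate}
\end{theorem}
\begin{proof}
Take $(\varphi,z)$ and $\lambda$ from Lemma~\ref{lem:coercive}. Write $\gamma=(\beta,\alpha)=\wh c_N-c_{\theta_0}$, $x^i=z(\beta^i)$ and $y^{ik}=z(\alpha^{ik})$. Average~\eqref{eq:ito} at time $\tau$ over the sample, and compare it with the matching equations for $\wh S_N$. By~\eqref{eq:coord},
\begin{equation}\label{eq:error}
 z(u)^\top\wh G'x^i=z(u)\cdot\wh\psi^i,\qquad
 z(v)^\top\big(\wh Q^kx^i+\tfrac12\wh Gy^{ik}\big)=z(v)\cdot\wh\psi^{ik}.
\end{equation}
By linearity, these identities hold outside one null set for all $u\in\cA_{2q-1}$ and $v\in\cA_{2q}$. We may therefore take $u=\beta^i$ and $v=\alpha^{ik}$.

Let $\Omega_N$ be the event that $\wh G$, $\wh G'$ and all $\wh Q^k$ lie within $\lambda/2$ of their means in operator norm. On $\Omega_N$, the identities~\eqref{eq:error} give
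\[
 |x^i|\le\frac2\lambda|\wh\psi^i|,\qquad
 |y^{ik}|\le\frac4\lambda\big(|\wh\psi^{ik}|+|\wh Q^k|\,|x^i|\big).
\]
Hence $\|\gamma\|\le C|\wh\psi|$ on $\Omega_N$, where $\psi$ collects all the vectors $\psi^i$ and $\psi^{ik}$. On the same event,
\[
 \tfrac12\|\ell\|^2\le\|\ell\|_N^2\le\tfrac32\|\ell\|^2\qquad\text{for all }\ell\in\cA_{2q}.
\]
Since $\theta_0\in\cK$, the definition of $\wh\theta_N$ implies $\|c_{\wh\theta_N}-c_{\theta_0}\|_N\le2\|\gamma\|_N$. Therefore
\begin{equation}\label{eq:good}
 D(\wh\theta_N)^2\le8\|\gamma\|_N^2\le12\|\gamma\|^2\le C|\wh\psi|^2\qquad\text{on }\Omega_N,
\end{equation}
with $C$ depending only on the constants of Lemma~\ref{lem:coercive}.

We prove (1). By the strong law of large numbers, almost surely $\Omega_N$ holds for all large $N$. The vector $\psi$ is centered and square integrable, so the two rates follow from~\eqref{eq:good}, the law of the iterated logarithm and Chebyshev's inequality. The function $D$ is continuous on the compact set $\cK$, and its zero set there is $[\theta_0]\cap\cK$ by Proposition~\ref{prop:law}. This gives the convergence of the distance. Finally, \eqref{eq:error} expresses $(x^i,y^{ik})$ as a linear function of $\wh\psi$ whose matrix converges almost surely to a deterministic limit. The central limit theorem and Slutsky's lemma give the Gaussian limit.

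We prove (2). The constants of Lemma~\ref{lem:coercive} are now uniform. Thus $\E|\wh\psi|^2\le C/N$, and $\PP(\Omega_N^c)\le C/N$ by Chebyshev's inequality. Also $D\le C$ on $\cK$, because the words of length at most $2q$ are bounded by $R$ on $[0,\tau]$. Together with~\eqref{eq:good}, this gives
\[
 \E\big[D(\wh\theta_N)^2\big]\le C\,\E|\wh\psi|^2+C\,\PP(\Omega_N^c)\le C/N.\qedhere
\]
\end{proof}

\begin{remark}
No estimator improves the order $1/N$ in general. For $dY=\theta\,dt+dW$ with $\theta\in[-1,1]$ and $\tau=\tau_R$, Example~\ref{ex:exit} gives $D(\theta)^2\ge\delta(\theta-\theta_0)^2$. Even with complete paths on $[0,T]$, this is a Gaussian location problem, whose minimax squared error has order $1/N$.
\end{remark}

The corresponding rate for the parameter depends on the quadratic map $\theta\mapsto c_\theta$. For $dY=dW^1+\theta\,dW^2$ at $\theta_0=0$, the law is an even function of $\theta$, so no choice of words has an invertible Jacobian. Here $D(\theta)$ is proportional to $\theta^2$, and Theorem~\ref{thm:main} gives $\wh\theta_N=O_{\PP}(N^{-1/4})$. With a single Brownian motion there is no such loss.

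\begin{proposition}\label{prop:scalar}
Let $n=1$, and write $\theta=(A,\sigma)$ and $\theta_0=(A_*,\sigma_*)$ in terms of their two columns. Then $\theta\in[\theta_0]$ if and only if $A\equiv A_*$ and $\sigma\equiv\pm\sigma_*$ modulo $\cN_{\theta_0}$. For every $\theta_0\in\cK$ and every admissible $\tau$,
\[
 \dist(\wh\theta_N,[\theta_0])=O_{\PP}(N^{-1/2}).
\]
\end{proposition}
\begin{proof}See Appendix~\ref{app:proofs}.\end{proof}

\section{General Rough Driving Signals}\label{sec:rough}

In this section we return to the setting of~\cite[Theorem 5.11]{SGRL}. The driver $\bX$ is any random time-parametrized geometric $p$-rough path, \eqref{eq:lift} is a rough differential equation, and $E_\xi=\{d_p(\bX,\mathbf 0)<\xi\}$, where $d_p$ is the $p$-variation metric. Let $\cK\subset\Theta$ be compact and semialgebraic, for example a closed ball in the affine space of unknown parameters. We assume that for some $R$,
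\begin{equation}\label{eq:bounded}
 \text{on $E_\xi$, for all $\theta\in\cK$, the solution exists on $[0,T]$ and }\sup_{t\le T}|\bY^{\le q}_t|\le R .
\end{equation}
By~\cite[Proposition 4.1]{SGRL}, this holds whenever $\cK$ lies in the parameter set $\Theta_\xi$ used there. Let $P(\theta)$ be the linear form $\ell\mapsto\E[\ell(T)\chi_{E_\xi}]$. Let $[\theta_0]_\xi$ be the set of $\theta\in\cK$ for which the law of the solution, restricted to $E_\xi$, is the same as for $\theta_0$.

The proof below uses the finiteness properties of analytic sets, a standard tool in identifiability; compare Sontag~\cite{Sontag}.

\begin{theorem}\label{thm:rough}
Assume~\eqref{eq:bounded}. Every coordinate of $P$ is real analytic near $\cK$, and there is an integer $K$ such that the following hold for every $\theta_0\in\cK$.
\begin{enumerate}
\item A parameter $\theta\in\cK$ lies in $[\theta_0]_\xi$ if and only if $|P(\theta)-P(\theta_0)|_K=0$.
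\item There are $C,\kappa>0$ such that, if $\sup_{\cK}|P_r-P|_K\le\varepsilon_r$, if $\wh S$ is any linear form, and if $\wh\theta$ minimizes $|P_r(\theta)-\wh S|_K$ over $\cK$, then
\[
 \dist\big(\wh\theta,[\theta_0]_\xi\big)\le C\big(\varepsilon_r+|\wh S-P(\theta_0)|_K\big)^\kappa .
\]
\end{enumerate}
\end{theorem}
\begin{proof}
Allow $\theta$ to be complex, and regard the lifted equation as a real equation on the complexified truncated tensor algebra. Multiply its vector fields by a smooth compactly supported function equal to $1$ on the ball of radius $R+2$. The solution of this modified equation, as a rough path, is a locally Lipschitz function of the vector fields and of the driver, with constants that are uniform on bounded sets~\cite[Theorems 10.26 and 10.38]{FV}. By~\eqref{eq:bounded}, there is thus a bounded complex neighborhood $U$ of $\cK$ such that the modified solution stays in the ball of radius $R+1$ for all $\theta\in U$ and all drivers in $E_\xi$.

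Fix such a driver and approximate it by paths of bounded variation. The corresponding solutions converge uniformly in $\theta\in U$, so they eventually stay in the ball of radius $R+2$. There they solve ODEs that are polynomial in the state and in $\theta$, and hence their signature coordinates are holomorphic on $U$. By continuity of the signature, each $w(T)$ is a uniform limit of such functions, and it is bounded on $U\times E_\xi$. Thus $\theta\mapsto P(\theta)(w)$ is holomorphic on $U$ for every word $w$.

On any compact set, an arbitrary intersection of complex analytic sets coincides with a finite subintersection~\cite[Section 5.7]{Chirka}. Apply this to the subsets $\{P(\theta)(w)=P(\theta')(w)\}$ of $U\times U$ and the compact set $\cK\times\cK$. We obtain $K$ such that, on $\cK\times\cK$, agreement up to level $K$ implies agreement at all levels. The solutions on $E_\xi$ lie in a bounded set of time-parametrized rough paths, and a finite measure on such a set is determined by its expected signature~\cite[Theorem 2.17]{SGRL}. This proves (1).

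The functions $f(\theta)=|P(\theta)-P(\theta_0)|_K$ and $g(\theta)=\dist(\theta,[\theta_0]_\xi)$ are continuous and subanalytic on $\cK$, and they have the same zeros. The \L ojasiewicz inequality~\cite[Theorem 6.4]{BM} gives $g\le Cf^\kappa$ on $\cK$. Combining this with~\eqref{eq:triangle} proves (2).
\end{proof}

\begin{remark}
One may take for $P_r$ the restricted expected signature of the $\R^{m+1}$-valued part of the $r$th Picard iterate. This is a polynomial in $\theta$, by~\cite[Theorem 5.4]{SGRL} and the shuffle identity. For $\cK\subset\Theta_\xi$, the proof of~\cite[Proposition 4.1]{SGRL} shows that the iterates converge as rough paths at rate $\rho^{-r}$, uniformly on $E_\xi$. The truncated signature is a locally Lipschitz function of the rough path~\cite[Theorem 9.10]{FV}, so $\varepsilon_r=O(\rho^{-r})$. If $\wh S$ is the sample average, then almost surely all minimizers approach $[\theta_0]_\xi$ as $r,N\to\infty$, at rate $(\rho^{-r}+\sqrt{\log\log N/N})^\kappa$.
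\end{remark}

\begin{example}
The level $K$ cannot be bounded in terms of $m,n,q$ alone. Let $dY=\theta\,dW$ with $W_t=Zt$. Here $Z$ has density $\frac12(1+L)$ on $[-1,1]$, and $L$ is a Legendre polynomial of odd degree $k$. Take $T$ so small that $E_\xi$ is the whole sample space. The variables $Z$ and $-Z$ have different laws, but equal moments of all orders below $k$. Hence $\theta=1$ and $\theta=-1$ give different laws with the same expected signature up to level $k-1$.
\end{example}

\section{Non-identifiability from Level \texorpdfstring{$4q$}{4q}}\label{sec:sharp}

We return to Brownian noise and prove the second half of Theorem~\ref{thm:intro1}.

\begin{theorem}\label{thm:sharp}
Let $q\ge1$, $m\ge1$ and $n\ge2$. There are $\theta,\theta'\in\Theta$ with $\theta'\notin[\theta]$, and times $\tau,\tau'$ that are $(R,\delta)$-regular for $\theta,\theta'$ respectively, for some $R,\delta>0$, such that
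\[
 S_{\theta,\tau}=S_{\theta',\tau'}\quad\text{on }\cA_{4q}.
\]
\end{theorem}
\begin{proof}
It suffices to treat $m=1$ and $n=2$, since all further coefficients can be set to zero. Let $B$ be a scalar Brownian motion. For a polynomial $a$ of degree at most $2q$ that is positive on $[0,T]$, put
\[
 Y^a_t=\int_0^t\sqrt{a(s)}\,dB_s .
\]
We identify $a$ with $a(\mathsf t)\in\cA_{2q}$. If $a>0$ on all of $\R$, then $a=\sigma_1^2+\sigma_2^2$ for real polynomials $\sigma_1,\sigma_2$ of degree at most $q$. In that case $Y^a$ solves the equation $dY=\sigma_1\circ dW^1+\sigma_2\circ dW^2$ of order $q$, where
\[
 dW=a^{-1/2}\big((\sigma_1,\sigma_2)\,dB+(-\sigma_2,\sigma_1)\,dB'\big)
\]
and $B'$ is an independent Brownian motion. Distinct polynomials $a$ give distinct laws.

Along $Y^a$, the process $\ell(t)$ has drift $\partial_0\ell+\frac12a\,\partial_1^2\ell$ and diffusion coefficient $\sqrt a\,\partial_1\ell$. If $\ell$ vanishes along $Y^a$, then so does $\partial_1\ell$, and then so does $\partial_0\ell$. By induction on length,
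\begin{equation}\label{eq:free}
 \ell(t)=0\text{ on }[0,T]\text{ almost surely}\quad\Longrightarrow\quad\ell=0 .
\end{equation}

Let $\cT$ be the set of $[0,T]$-valued stopping times for the filtration generated by $B$ and an independent uniform variable known at time $0$. Let $S_{a,\tau}$ be the expected signature of $Y^a$ at $\tau\in\cT$, up to level $4q$. For fixed $\tau$ it is continuous in $a$, by the BDG inequality and induction on length. For fixed $a$, the set $\{S_{a,\tau}:\tau\in\cT\}$ is convex, since the uniform variable can be used to mix two stopping times.

\emph{Step 1: free coordinates.}
Call a word of length at most $4q$ \emph{free} if it ends in $0$, or if it has the form $(u,1,1)$ with $|u|\ge2q$. By~\eqref{eq:ito}, the values of $S=S_{a,\tau}$ on the other nonempty words are
\begin{equation}\label{eq:nonfree}
 S\big((1)\big)=S\big((u,0,1)\big)=0,\qquad
 S\big((u,1,1)\big)=\tfrac12S\big(\cI_0(au)\big)\quad\text{for }|u|\le2q-1 .
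\end{equation}
Here $\cI_0(au)$ is a combination of free words. Let $\pi$ be the projection onto the free coordinates, and let $\Sigma_a=\{\pi S_{a,\tau}:\tau\in\cT\}$. This set is convex and contains $0$.

We claim that $\Sigma_a$ has nonempty interior if $a$ has degree exactly $2q$. Otherwise there is a nonzero combination $\ell$ of free words with $\E[\ell(\tau)]=0$ for all $\tau\in\cT$. Then $\ell(t)$ is a martingale, and~\eqref{eq:free} gives
\[
 a\,\partial_1^2\ell=-2\,\partial_0\ell\in\cA_{4q-1}.
\]
All words in $\partial_1^2\ell$ have length at least $2q$. If $\partial_1^2\ell\ne0$, the left side has a nonzero component of length at least $4q$, because $\cA$ is graded and has no zero divisors. Hence $\partial_1^2\ell=\partial_0\ell=0$. As $\ell$ is a combination of free words, this forces $\ell=0$, a contradiction.

\emph{Step 2: choice of the perturbation.}
Let $\alpha$ be a polynomial of degree $2q$ that is orthogonal to all polynomials of lower degree in $L^2([0,T],(T-t)\,dt)$. Define a linear map $\Gamma$ from the free coordinates to the dual of $\cA_{2q-1}$ by
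\[
 \Gamma(\pi S)(u)=S\big(\cI_0(\alpha u)\big).
\]
We claim that $0$ is an interior point of $\Gamma(\Sigma_1)$, where the subscript means $a\equiv1$. Otherwise, by convexity, there is a nonzero $u\in\cA_{2q-1}$ such that
\[
 Z_t=\int_0^t\alpha(s)u(s)\,ds\qquad\text{satisfies}\qquad\E Z_\tau\ge0\quad\text{for all }\tau\in\cT .
\]
Consider a word with $k_0$ letters $0$ and $k_1$ letters $1$. By Brownian scaling and symmetry, its mean at time $t$ is zero if $k_1$ is odd, and a multiple of $t^{k_0+k_1/2}$ if $k_1$ is even. So $\E u(t)$ is a polynomial of degree at most $2q-1$, and
\[
 \int_0^T\E Z_t\,dt=\int_0^T(T-t)\,\alpha(t)\,\E u(t)\,dt=0 .
\]
Since $\E Z_t$ is continuous and nonnegative, it vanishes for every $t$. Now let $s<t$, let $F$ be an event known at time $s$, and take $\tau=t\chi_F+s\chi_{F^c}$. We get $\E[(Z_t-Z_s)\chi_F]\ge0$. Thus $Z$ is a submartingale with constant mean, and hence a martingale. It is continuous and of finite variation, so it vanishes. By~\eqref{eq:free}, $\alpha u=0$, a contradiction.

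An interior point of a convex set is interior to the convex hull of finitely many points of the set, and it remains so when those points are moved slightly. By continuity in $a$, the point $0$ is therefore interior to $\Gamma(\Sigma_a)$ for $a=1+\varepsilon t^{2q}$ with $\varepsilon>0$ small. We fix this $a$.

\emph{Step 3: the two equations.}
A linear map sends the relative interior of a convex set onto the relative interior of its image~\cite[Theorem 6.6]{Rock}. By Steps 1 and 2, there is an interior point $x$ of $\Sigma_a$ with $\Gamma x=0$. Let $a'=a+\eta\alpha$ with $\eta\ne0$ small. Then $a'>0$ on $\R$, and $x$ is also interior to $\Sigma_{a'}$, by the argument just given. Choose $\tau,\tau'\in\cT$ with
\[
 \pi S_{a,\tau}=x=\pi S_{a',\tau'} .
\]
The remaining coordinates agree as well, since~\eqref{eq:nonfree} gives
\[
 S_{a',\tau'}\big((u,1,1)\big)-S_{a,\tau}\big((u,1,1)\big)=\tfrac12\eta\,(\Gamma x)(u)=0\qquad\text{for }|u|\le2q-1 .
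\]

It remains to make the times regular. The times that are $(R,\delta)$-regular for some $R,\delta>0$ give a convex subset of $\Sigma_a$. This subset is dense: replace $\tau$ by $(\tau\vee R^{-1})\wedge\tau_R$, let $R\to\infty$, and use dominated convergence. A dense convex subset contains every interior point. Hence $\tau$ can be chosen regular, and the same holds for $\tau'$.
\end{proof}

\begin{remark}
The quadratic variation on any initial interval reveals which of $Y^a$ and $Y^{a'}$ is being observed. The times $\tau$ and $\tau'$ can therefore be merged into one randomized stopping rule on path space, so level $4q$ fails even for a known common rule. We have not determined the optimal level for a particular rule such as $\tau=T$, or for $n=1$. In those cases Theorem~\ref{thm:stability} gives the upper bound $4q+1$.
\end{remark}

\appendix

\section{Notation and Conventions}\label{app:notation}

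\begin{center}\small
\begin{tabular}{lll}
\toprule
Symbol & Description & Section\\
\midrule
$\cA$, $\cA_k$ & shuffle algebra; span of the words of length at most $k$ & \ref{sec:prelim}\\
$\cI_i$, $\partial_i$ & appending and deleting a final letter $i$ & \ref{sec:prelim}\\
$\ell(t)$ & value of $\ell\in\cA$ on the signature at time $t$ & \ref{sec:prelim}\\
$c_\theta=(b_\theta,a_\theta)$ & It\^o drift and diffusion matrix & \ref{sec:prelim}\\
$[\theta_0]$ & parameters with the same law as $\theta_0$ & \ref{sec:prelim}\\
$\|\cdot\|$, $D$ & $L^2$ seminorm along the true solution; loss & \ref{sec:prelim}\\
$\cN_\theta$ & functionals in $\cA_{2q}$ that vanish along the solution & \ref{sec:relations}\\
$S_{\theta,\tau}$, $\wh S_N$ & expected signature and its empirical version & \ref{sec:prelim}, \ref{sec:esmm}\\
\bottomrule
\end{tabular}
\end{center}
The value of the constant $C$ may change from line to line.

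\section{Proofs of Lemmas and Propositions}\label{app:proofs}

\begin{proof}[Proof of Proposition~\ref{prop:frame}]
Treat the coordinates of $\theta$ as indeterminates. Let $\cR$ be the subalgebra of $\cA\otimes\R[\theta]$ generated by these coordinates and by the words of length at most $2q$. It is finitely generated, hence Noetherian. Each derivation $V_j$ maps the generators into $\cR$, so it preserves $\cR$.

Let $\bw$ be the vector of all words of length at most $2q$, viewed in a free $\cR$-module of finite rank. The submodules generated by $\{V_J\bw:|J|\le k\}$ increase with $k$, so they are constant from some index $\nu$ on. Hence there are $e\times e$ matrices $L_j$ over $\cR$ such that
\begin{equation}\label{eq:module}
 V_jV_J\bw=\sum_{|J'|\le\nu}L_j^{J,J'}\,V_{J'}\bw\qquad\text{for }j\in[n]_0,\ |J|\le\nu .
\end{equation}
For $|J|<\nu$ we choose the trivial representation, in which $L_j^{J,J'}$ is $1$ for $J'=(j,J)$ and $0$ otherwise.

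Now fix $\theta\in\Theta$, and let $\Phi$ solve the linear equation
\begin{equation}\label{eq:Phi}
 d\Phi_t=\sum_{j=0}^nL_j(t)\Phi_t\circ dX^j_t,\qquad\Phi_0=\operatorname{Id},
\end{equation}
on $[0,\zeta)$. In It\^o form, its drift matrix is $L_0+\frac12\sum_{j\ge1}(L_j^2+V_jL_j)$, which also has entries in $\cR$. Let $\varphi_t$ be the row of $\Phi_t$ indexed by the empty word, written as a vector.

(1) Let $\ell\in\cA_{2q}$. By~\eqref{eq:lift} and~\eqref{eq:module}, the vector $((V_J\ell)(t))_{|J|\le\nu}$ solves the same linear equation, with initial value $z_\theta(\ell)$. By uniqueness it equals $\Phi_tz_\theta(\ell)$. We take the component indexed by the empty word, first for $\ell$ in a basis and then for all $\ell$ by linearity.

(2) Consider the random subspaces $\{x\in\R^e:\varphi_t\cdot x=0\text{ for all }t<\varepsilon\wedge\zeta\}$. They increase as $\varepsilon\downarrow0$, so they are eventually equal to a subspace $\mathcal V$. The orthogonal projection onto $\mathcal V$ is measurable for the germ $\sigma$-field of $W$ at time $0$. By Blumenthal's zero--one law, $\mathcal V$ is almost surely a fixed subspace. (This step follows the classical proof that the Malliavin matrix is invertible.)

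Let $x\in\mathcal V$ and $Z=\Phi x$. The component $Z^\emptyset$ vanishes on $[0,\sigma)$ for a stopping time $\sigma>0$. By our choice of $L_j$,
\[
 dZ^J_t=\sum_{j=0}^nZ^{(j,J)}_t\circ dX^j_t\qquad\text{for }|J|<\nu .
\]
Suppose that such a component $Z^J$ vanishes on $[0,\sigma)$. Then its quadratic variation vanishes there, so $Z^{(j,J)}=0$ on $[0,\sigma)$ for all $j\ge1$. The equation then gives $Z^{(0,J)}=0$ on $[0,\sigma)$ as well. By induction on $|J|$, all components of $Z$ vanish on $[0,\sigma)$. Thus $x=Z_0=0$, and $\mathcal V=\{0\}$.

(3) On $[0,\tau]$, each element of $\cR$ is bounded in terms of $\cK$ and $R$. The moment bounds follow from the It\^o form of~\eqref{eq:Phi}, the BDG inequality and Gronwall's lemma.

For the lower bound, consider the joint SDE for $(\bY^{\le2q},\Phi)$. Multiply all its vector fields by a smooth compactly supported function of $\bY^{\le2q}$ that equals $1$ wherever all coordinates are at most $R+1$ in absolute value. In the modified system, $\bY^{\le 2q}$ is bounded and $\Phi$ solves a linear equation with bounded coefficients, so there is no explosion. The coefficients are smooth in the state and in $\theta$. Hence the modified process $\widetilde\varphi^{\,\theta}$ is continuous in $\theta$ in probability, uniformly on $[0,T]$. It agrees with $\varphi$ until the cutoff first acts, and in particular on $[0,\tau]$. By (2), for $|x|=1$ the random variable
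\[
 F(\theta,x)=\int_0^{\delta/2}\Big(\int_0^t\widetilde\varphi^{\,\theta}_s\cdot x\,ds\Big)^2dt
\]
is almost surely positive. Its law is weakly continuous in $(\theta,x)$. These laws therefore form a weakly compact, and hence tight, family of measures on $(0,\infty)$ as $(\theta,x)$ ranges over $\cK\times\{|x|=1\}$. So there is $\kappa>0$ with
\[
 \PP\big(F(\theta,x)\le\kappa\big)\le\frac{\delta}{4T}\qquad\text{for all }\theta\in\cK,\ |x|=1 .
\]
Since $\tau\le T$ and $\E\tau\ge\delta$, we have $\PP(\tau>\delta/2)\ge\delta/(2T)$. The event $\{\tau>\delta/2,\ F(\theta,x)>\kappa\}$ thus has probability at least $\delta/(4T)$. The bound holds with $\lambda=\kappa\delta/(4T)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:law}]
The processes $c_\theta(t)$ and $c_{\theta_0}(t)$ are polynomial functions of $\bY^{\le q}_t$. If the two laws agree, then both are characteristics of $Y$ in the filtration of $\bY^{\le q}$, under the common law. Uniqueness of the semimartingale decomposition and of the bracket gives $c_\theta(t)=c_{\theta_0}(t)$ on $[0,\zeta)$. So the entries of $c_\theta-c_{\theta_0}$ lie in $\cN_{\theta_0}$.

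Conversely, suppose that these entries lie in $\cN_{\theta_0}$. By Proposition~\ref{prop:frame}(1), the solution for $\theta_0$ has characteristics $c_\theta(t)$ on all of $[0,\zeta)$. By~\eqref{eq:ito}, its truncated signature $\bY^{\le q}$ has the drift and the brackets prescribed by the lifted equation for $\theta$. It therefore solves the martingale problem of that equation up to explosion. An SDE with locally Lipschitz coefficients has a unique solution in law up to explosion~\cite[Chapter IV]{IW}, so $\theta\in[\theta_0]$.

The equations defining $[\theta_0]$ are obtained by applying the linear map $z_{\theta_0}$ to the entries of $c_\theta-c_{\theta_0}$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:coercive}]
Put $F_\tau(x)=\int_0^\tau(\int_0^t\varphi_s\cdot x\,ds)^2dt$. By~\eqref{eq:parts} and the Cauchy--Schwarz inequality,
\[
 x^\top G'x\ge\tfrac12F_\tau(x),\qquad x^\top Gx\ge T^{-2}F_\tau(x).
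\]
So for (2) it is enough to treat the quadratic form $F_\tau$. For (1), the It\^o form of $g^k$ and the BDG inequality show that it is enough to bound the moments of the suprema on $[0,\tau]$ of $\varphi$, of its It\^o coefficients, and of those of $Y$.

In the regular case, take $z=z_{\theta_0}$ and $\varphi$ from Proposition~\ref{prop:frame}. Parts (2) and (3) of that proposition give all the claims, with uniform constants.

In the general case, let $\ell_1,\dots,\ell_d$ be a basis of a complement of $\cN_{\theta_0}$ in $\cA_{2q}$. Take $\varphi_t=(\ell_1(t),\dots,\ell_d(t))$, and let $z(\ell)$ be the coordinate vector of $\ell$ modulo $\cN_{\theta_0}$. The moment bounds follow from admissibility. Almost surely, $F_\tau(x)=0$ implies that $\sum_kx_k\ell_k$ vanishes on $[0,\tau]$, hence lies in $\cN_{\theta_0}$ by Proposition~\ref{prop:frame}, and so $x=0$. Thus $F_\tau$ is almost surely positive definite, and so is its mean.
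\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:scalar}]
Let $V_j$ be the derivations for $\theta_0$, and consider the generating series $\Psi(\ell)=\sum_J(V_J\ell)(0)\,J$ of Fliess~\cite{Fliess}. By the Leibniz rule, $\Psi$ is a homomorphism from $\cA$ to the shuffle algebra of formal series in $[n]_0$. The latter has no zero divisors, as one sees from the lowest homogeneous terms. So $\cN=\ker\Psi$ is a prime ideal, and it is invariant under each $V_j$. By the choice of $\nu$, we have $\cN\cap\cA_{2q}=\cN_{\theta_0}$. Compactness of the unit sphere of $\cA_q/(\cN\cap\cA_q)$ now gives
\begin{equation}\label{eq:product}
 C^{-1}\|\ell\|\,\|\ell'\|\le\|\ell\ell'\|\le C\|\ell\|\,\|\ell'\|\qquad\text{for }\ell,\ell'\in\cA_q .
\end{equation}
Since $\cN$ is an invariant ideal, $A\equiv A_*$ and $\sigma\equiv\sigma_*$ imply $c_\theta\equiv c_{\theta_0}$ modulo $\cN$. Changing the sign of $\sigma$ does not change $c_\theta$. By Proposition~\ref{prop:law}, the stated condition is sufficient.

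Suppose first that $\sigma_*\not\equiv0$, say $\|\sigma_*^1\|>0$. Let $\theta$ range over a bounded set, and write $D=D(\theta)$. After changing the sign of $\sigma$ if necessary, we have $\|\sigma^1+\sigma^1_*\|\ge\|\sigma^1_*\|$. Apply~\eqref{eq:product} to the identities
\begin{align*}
 (\sigma^1+\sigma_*^1)(\sigma^1-\sigma_*^1)&=a^{11}_\theta-a^{11}_{\theta_0},\\
 \sigma_*^1(\sigma^i-\sigma_*^i)&=a^{1i}_\theta-a^{1i}_{\theta_0}-\sigma^i(\sigma^1-\sigma_*^1).
\end{align*}
This gives $\|\sigma^i-\sigma_*^i\|\le CD$ for all $i$. So there is $\sigma'\in\cA_q^m$ with $\sigma'\equiv\sigma_*$ and $|\sigma-\sigma'|\le CD$. The parameter $\theta'=(A_*,\sigma')$ satisfies $b_{\theta'}\equiv b_{\theta_0}$ and $b_\theta-b_{\theta'}=A-A_*+O(D)$. Hence there is $A'\in\cA_q^m$ with $A'\equiv A_*$ and $|A-A'|\le CD$. We conclude that $\dist(\theta,[\theta_0])\le CD(\theta)$. The case $D=0$ shows that the stated condition is necessary, and Theorem~\ref{thm:main}(1) gives the rate.

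Suppose now that $\sigma_*\equiv0$. If $\theta\in[\theta_0]$, then $(\sigma^i)^2\equiv0$ for all $i$, so $\sigma\equiv0$ and then $A\equiv A_*$. In this case $M=0$, so $\wh\psi=0$, and~\eqref{eq:error} gives $\wh c_N\equiv c_{\theta_0}$. Thus $\|c_{\wh\theta_N}-c_{\theta_0}\|_N=0$. Since $\wh G$ is positive definite, $\wh\theta_N\in[\theta_0]$ almost surely for every $N$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BS} B.~M. Bibby and M.~S{\o}rensen. Martingale estimation functions for discretely observed diffusion processes. \emph{Bernoulli} 1 (1995), 17--39.

\bibitem{BM} E.~Bierstone and P.~D. Milman. Semianalytic and subanalytic sets. \emph{Publ. Math. IH\'ES} 67 (1988), 5--42.

\bibitem{BJA} A.~Bourdon, B.~Jourdain and H.~Andr\`es. Linear independence properties of the signature components of time-augmented stochastic processes. arXiv:2601.10545, 2026.

\bibitem{CL} I.~Chevyrev and T.~Lyons. Characteristic functions of measures on geometric rough paths. \emph{Ann. Probab.} 44 (2016), 4049--4082.

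\bibitem{CO} I.~Chevyrev and H.~Oberhauser. Signature moments to characterize laws of stochastic processes. \emph{J. Mach. Learn. Res.} 23 (2022), no.~176.

\bibitem{Chirka} E.~M. Chirka. \emph{Complex Analytic Sets}. Kluwer, 1989.

\bibitem{CPS} C.~Cuchiero, F.~Primavera and S.~Svaluto-Ferro. Entire sig-jump-diffusions, their expected signature and applications to score-based generative modeling. arXiv:2611.16995, 2026.

\bibitem{CST} C.~Cuchiero, S.~Svaluto-Ferro and J.~Teichmann. Signature SDEs from an affine and polynomial perspective. arXiv:2302.01362, 2023.

\bibitem{Fliess} M.~Fliess. Fonctionnelles causales non lin\'eaires et ind\'etermin\'ees non commutatives. \emph{Bull. Soc. Math. France} 109 (1981), 3--40.

\bibitem{FV} P.~K. Friz and N.~B. Victoir. \emph{Multidimensional Stochastic Processes as Rough Paths}. Cambridge University Press, 2010.

\bibitem{HS} L.~P. Hansen and J.~A. Scheinkman. Back to the future: generating moment implications for continuous-time Markov processes. \emph{Econometrica} 63 (1995), 767--804.

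\bibitem{IW} N.~Ikeda and S.~Watanabe. \emph{Stochastic Differential Equations and Diffusion Processes}. Second edition, North-Holland, 1989.

\bibitem{Klus} S.~Klus, F.~N\"uske, S.~Peitz, J.-H. Niemann, C.~Clementi and C.~Sch\"utte. Data-driven approximation of the Koopman generator: model reduction, system identification, and control. \emph{Physica D} 406 (2020), 132416.

\bibitem{NY} D.~Novikov and S.~Yakovenko. Trajectories of polynomial vector fields and ascending chains of polynomial ideals. \emph{Ann. Inst. Fourier} 49 (1999), 563--609.

\bibitem{PL} A.~Papavasiliou and C.~Ladroue. Parameter estimation for rough differential equations. \emph{Ann. Statist.} 39 (2011), 2047--2073.

\bibitem{PMK} L.~Pennig, S.~W. Mogensen and N.~Kilbertus. Instrumental variables in continuous-time stochastic processes. arXiv:2611.07674, 2026.

\bibitem{Radford} D.~E. Radford. A natural ring basis for the shuffle algebra and an application to group schemes. \emph{J. Algebra} 58 (1979), 432--454.

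\bibitem{Rock} R.~T. Rockafellar. \emph{Convex Analysis}. Princeton University Press, 1970.

\bibitem{SGRL} P.~Semnani, V.~Guan, E.~Robeva and D.~Lee. Path-dependent SDEs: solutions and parameter estimation. arXiv:2505.22646, 2025.

\bibitem{Sontag} E.~D. Sontag. For differential equations with $r$ parameters, $2r+1$ experiments are enough for identification. \emph{J. Nonlinear Sci.} 12 (2002), 553--583.

\end{thebibliography}

\end{document}
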